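\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\bn}[1]{[\![#1]\!]}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\numberwithin{equation}{section}

\title[Conditional regularity for Boltzmann mixtures]{Conditional regularity for the non-cutoff Boltzmann equation for mixtures and granular gases}
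\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove $C^\infty$ estimates, with rapid decay in velocity, for the spatially inhomogeneous Boltzmann system of a gas mixture without cutoff, as long as the mass, energy, and entropy densities are bounded above and the gas stays away from vacuum. The masses are arbitrary, collisions may be elastic or inelastic, and each pair of species may have its own exponents, subject to $\gamma_{ij}+2s_{ij}\geq0$. When all pairs share the same exponents, only the total density needs a lower bound. This extends the theorem of Imbert--Silvestre (J.~Amer.~Math.~Soc., 2022), which concerns one species with elastic collisions.
\end{abstract}

\maketitle

\section{Introduction}

A dilute gas made of $I\geq1$ species, with particle masses $m_1,\dots,m_I>0$, is described by densities $f_i:[0,T)\times\T^d\times\R^d\to[0,\infty)$, $d\geq2$, which solve the Boltzmann system
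\begin{equation}\label{e:system}
\partial_tf_i+v\cdot\nabla_xf_i=\sum_{j=1}^IQ_{ij}(f_j,f_i),\qquad i=1,\dots,I.
\end{equation}
When a particle of species $i$ with velocity $y$ meets a particle of species $j$ with velocity $w$, they leave with velocities
\begin{equation}\label{e:collision}
y'=y+\kappa_{ij}(|u|\sigma-u),\qquad w'=w-\kappa_{ji}(|u|\sigma-u),\qquad \kappa_{ij}=\frac{1+e_{ij}}2\,\frac{m_j}{m_i+m_j}.
\end{equation}
Here $u=y-w$, $\sigma\in\mathbb S^{d-1}$, and $e_{ij}=e_{ji}\in[0,1]$ is the restitution coefficient. Molecular gases have $e_{ij}=1$, and granular gases have $e_{ij}<1$. The collision operators are defined by
\begin{equation}\label{e:weak}
\int_{\R^d}Q_{ij}(g,F)\varphi\dd v=\iiint g(w)F(y)|u|^{\gamma_{ij}}b_{ij}(\cos\theta)\big(\varphi(y')-\varphi(y)\big)\dd\sigma\dd w\dd y,
\end{equation}
where $\cos\theta=\sigma\cdot u/|u|$. We work without angular cutoff: $\gamma_{ij}>-d$, $s_{ij}\in(0,1)$, and $b_{ij}$ is a measurable function with
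\begin{equation}\label{e:b}
c_b^{-1}\,\theta^{-(d-1)-2s_{ij}}\,\mathbf 1_{\theta\leq\pi/2}\leq b_{ij}(\cos\theta)\leq c_b\,\theta^{-(d-1)-2s_{ij}}.
\end{equation}

Our aim is to show that solutions of \eqref{e:system} cannot lose regularity while their macroscopic quantities are under control. We assume that, for all $(t,x)$,
\begin{equation}\label{e:upper}
\sum_i\int_{\R^d}f_i\,(1+|v|^2)\dd v\leq E_0,\qquad \sum_i\int_{\R^d}f_i\log f_i\dd v\leq H_0,
\end{equation}
and that, for every pair $(i,j)$,
\begin{equation}\label{e:lower}
\sum_{k:\ (\gamma_{ik},s_{ik})=(\gamma_{ij},s_{ij})}\ \int_{\R^d}f_k\dd v\geq\rho_0>0.
\end{equation}
Condition \eqref{e:lower} holds if each species is away from vacuum. If all pairs have the same exponents, it is a lower bound on the total density, and individual species may vanish on parts of the domain.

For a single elastic species, the corresponding theory was built in several stages:
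\begin{itemize}
\item In \cite{S}, Silvestre obtained an $L^\infty$ bound, and in \cite{IMS}, Imbert--Mouhot--Silvestre obtained pointwise polynomial decay for $\gamma+2s\in[0,2]$. Cameron--Snelson \cite{CS} proved decay for $\gamma+2s>2$.
\item In \cite{ISharnack, ISschauder}, Imbert--Silvestre proved H\"older and Schauder estimates for linear kinetic integro-differential equations. In \cite{ISglobal}, they deduced $C^\infty$ estimates for the Boltzmann equation with $\gamma+2s\in[0,2]$.
\item In \cite{FRW}, Fern\'andez-Real--Ros-Oton--Weidner replaced the entropy bound, for hard potentials, by bounds on the pressure and on a higher moment.
\end{itemize}
These works all have $\kappa=1/2$ in \eqref{e:collision}. In that case, the velocities $y$ that a given partner $w$ can send to $v$ fill a hyperplane, and the diffusion kernel is even in the jump $y-v$. This symmetry enters the pointwise bounds and is a hypothesis of the Schauder estimate. For $\kappa\neq1/2$, the hyperplane becomes a sphere and the symmetry is lost. Mixtures bring two further difficulties. Large deviation angles cannot be removed by exchanging the two particles, so the tail of one species feeds the tail of another. Also, different species diffuse with different orders, so the system has no common kinetic scaling.

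\begin{remark}
A constant is called universal if it depends only on $d$, $I$, $m_i$, $e_{ij}$, $\gamma_{ij}$, $s_{ij}$, $c_b$, $E_0$, $H_0$, and $\rho_0$. Through Section \ref{s:Q}, the symbols $\lesssim$ and $\approx$ hide universal constants, and $\lesssim_q$ allows dependence on $q$. We write $\jb v=(1+|v|^2)^{1/2}$ and $\|F\|_q=\sup_{x,v}\jb v^q|F|$. By a solution, we mean a smooth nonnegative solution whose derivatives of every order $k\geq0$ decay faster than any power of $|v|$, locally uniformly in $t\in[0,T)$. No estimate depends quantitatively on this assumption.
\end{remark}

Let $\gamma_*=\min_i\max_j\gamma_{ij}$. Our main theorem is the following.

\begin{theorem}\label{t:main}
Assume $\gamma_{ij}+2s_{ij}\geq0$ for all $i,j$. Let $f$ be a solution of \eqref{e:system} on $[0,T)$, $T\leq\infty$, that satisfies \eqref{e:upper} and \eqref{e:lower}. For every $\tau>0$, every $q\geq0$, and every derivative $D$ in $(t,x,v)$,
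\[
|Df_i(t,x,v)|\leq C\jb v^{-q},\qquad (t,x,v)\in[\tau,T)\times\T^d\times\R^d,\quad i=1,\dots,I.
\]
If $\gamma_*>0$, then $C$ depends only on $\tau$, $q$, $D$, and universal constants. Otherwise, it also depends on the norms $\|f_j(0)\|_r$, $r\geq0$.
\end{theorem}

For example, if $d=3$ and the pair $(i,j)$ interacts through the potential $r^{-p_{ij}}$, then $s_{ij}=1/p_{ij}$ and $\gamma_{ij}=1-4/p_{ij}$. The theorem covers all $p_{ij}\geq2$, and $\gamma_*>0$ means that each species has at least one partner with $p_{ij}>4$. As in the single-species theory, the case $\gamma_{ij}+2s_{ij}<0$ is left open.

Theorem \ref{t:main} combines two results. The first gives boundedness and decay.

\begin{theorem}\label{t:decay}
Under the assumptions of Theorem \ref{t:main}, there is a universal $q_0$ such that, for $q\geq q_0$ and $t\in(0,T)$,
\[
\max_i\|f_i(t)\|_q\lesssim_q1+\max_i\|f_i(0)\|_q .
\]
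If $\gamma_*>0$, then also $\max_i\|f_i(t)\|_q\lesssim_q1+t^{-(q-2)/\gamma_*}$.
\end{theorem}

The second turns decay into smoothness, and it allows very soft potentials.

\begin{theorem}\label{t:smooth}
Let $\gamma_{ij}>-d$ be arbitrary. Let $f$ be a solution on $[0,\tau]$, $\tau\leq1$, that satisfies \eqref{e:lower} and $\|f_i(t)\|_q\leq N_q$ for all $i$, $t$, and $q$. Then $\|Df_i(\tau)\|_q\leq C$ for every $q$ and every derivative $D$ in $(t,x,v)$. The constant $C$ depends only on $\tau$, $q$, $D$, $\rho_0$, the sequence $(N_q)$, and the parameters of the equation.
\end{theorem}

To our knowledge, even the $L^\infty$ bound is new for inhomogeneous non-cutoff mixtures with unequal masses, and for one inelastic species. The only regularity theorem we quote is the linear H\"older estimate of \cite{ISharnack}, and we need it only for kernels that are invariant under translations in $v$. In particular, for one elastic species we obtain a short proof of the estimates of \cite{ISglobal}, for the class of solutions described above.

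\subsection{Related work}

For spatially homogeneous mixtures with cutoff, see \cite{GP} for existence and uniqueness and \cite{CGP} for weighted $L^p$ bounds. Moments and integrability without cutoff are studied in \cite{AO}. An--Lee \cite{AL} developed Carleman representations for mixtures and for inelastic collisions, and used them to prove pointwise lower bounds in the homogeneous setting. For the inelastic equation, see also the survey \cite{V}, the pointwise estimates in \cite{AJL}, and the homogeneous mixtures of \cite{RT}. Inhomogeneous mixtures have been studied mainly with cutoff and in perturbative regimes, as in \cite{BD, KLS, WWW}.

For one species, recent continuation criteria can be found in \cite{GHS}. Some conditional assumption should be expected in Theorem \ref{t:main}: for $\gamma\in(\sqrt3,2]$, solutions on $\R^3_x$ whose hydrodynamic fields implode in finite time are constructed in \cite{CGJSY}.

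\subsection{Proof strategy}

For Theorem \ref{t:decay}, we use the first-contact method of \cite{S, IMS}, with barriers $N(t)(1+m_i|v|^2)^{-q/2}$ that are functions of the kinetic energy. At a crossing point there are two negative terms. One comes from collisions with slow particles and grows with $q$. The other comes from the gap between $f_i$ and the barrier, and it dominates when $\jb v^2f_i$ is large. The transfer between species has the same size in $v$ as the first term, but its constant is independent of $q$. The remaining errors involve a moment of order $\gamma_{ij}+2s_{ij}$, which may exceed $2$. As in \cite{CS}, we control this moment by interpolating between the barrier and the energy.

For Theorem \ref{t:smooth}, we do not check the hypotheses of the linear theory for the true kernel. Suppose instead that a H\"older norm of $f$, of order just above that of the diffusion, is large, and let $\Xi$ be the corresponding frequency in $x$. We freeze the operator in $v$ and flatten its spheres into hyperplanes. The error is controlled by that same norm, and it is harmless on cylinders somewhat \emph{larger} than those of frequency $\Xi$. The H\"older estimate on these cylinders shows that $f$ oscillates only at frequencies up to $\Xi^{1-\beta}$. A Schauder-type estimate then gives $\Xi\lesssim\Xi^{1-c}$, so $\Xi$ is bounded. Higher derivatives follow from a similar sublinear inequality.

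The change of variables that we use for large velocities is that of \cite{CSS, ISglobal}. Our Schauder-type estimate combines dyadic blocks with a probabilistic Duhamel formula, as in Hao--Wu--Zhang \cite{HWZ}. It is important that it requires no regularity of the coefficients in time, a feature that was used for the Landau equation in \cite{HW}.

\subsection{Organization of the paper}
Section \ref{s:prelim} gives a pointwise formula for $Q_{ij}$ and recalls the H\"older estimate. Section \ref{s:break} reduces Theorem \ref{t:decay} to an inequality at a crossing point, which is proved in Section \ref{s:Q}. Section \ref{s:freeze} treats the frozen operators, Section \ref{s:linear} contains the H\"older and Schauder-type estimates, and Section \ref{s:proof} finishes the proofs of Theorems \ref{t:smooth} and \ref{t:main}.

\section{Preliminaries and known results}\label{s:prelim}

Fix a pair $(i,j)$, and drop the indices from $\kappa\in(0,1)$, $\gamma$, and $s$. For $u\neq0$, let $\dd\omega$ be the uniform probability measure on the unit sphere of $u^\perp$. Writing $\sigma=\cos\theta\,u/|u|+\sin\theta\,\omega$, we have $b_{ij}\dd\sigma=\nu(\mathrm d\theta)\dd\omega$. By \eqref{e:b}, $\nu\lesssim\theta^{-1-2s}\dd\theta$ on $(0,\pi)$, and $\nu\approx\theta^{-1-2s}\dd\theta$ on $(0,\pi/2)$. For $\zeta\in\mathbb C$, define
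\[
\zeta\circ u=(\re\zeta)\,u+(\im\zeta)\,|u|\,\omega .
\]
This vector has length $|\zeta||u|$, and its dependence on $\omega$ is left implicit. The next lemma contains both the regular and the singular changes of variables of \cite{ADVW}.

\begin{lemma}\label{l:cov}
For $\zeta\neq0$ and measurable $\Psi\geq0$,
\[
\iint\Psi(u,\zeta\circ u)\dd\omega\dd u=|\zeta|^{-d}\iint\Psi(\zeta^{-1}\circ z,z)\dd\omega\dd z .
\]
\end{lemma}
\begin{proof}
Use polar coordinates. On both sides, the directions of the two arguments of $\Psi$ are distributed according to the unique $O(d)$-invariant probability measure on pairs of unit vectors that form the angle $|\arg\zeta|$. The radial variables are related by $|z|=|\zeta||u|$.
\end{proof}

For $\theta\in(0,\pi)$, set
\[
P=(1-\kappa+\kappa e^{\ii\theta})^{-1},\qquad \zeta=P-1,\qquad \lambda=|P|,\qquad \mu=\frac{\lambda}{|\zeta|}=\frac1{2\kappa\sin(\theta/2)} .
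\]
Since $\lambda^{-2}=1-4\kappa(1-\kappa)\sin^2(\theta/2)$, we have $\lambda>1$. Also $\mu\geq1/2$, $\mu\approx1/\theta$, and
\begin{equation}\label{e:small}
\lambda=1+O(\theta^2),\qquad\zeta=-\ii\kappa\theta+O(\theta^2)\qquad\text{for }\theta\leq\pi/2 .
\end{equation}
From now on, $v$ is the point at which $Q_{ij}$ is evaluated, and
\[
w=v-u,\qquad y=v+\zeta\circ u,\qquad\text{so that}\qquad |y-w|=\lambda|v-w|=\mu|v-y| .
\]

\begin{lemma}\label{l:rep}
For Schwartz functions $g$ and $F$,
\begin{equation}\label{e:strong}
Q_{ij}(g,F)(v)=\int_0^\pi\!\!\iint|u|^\gamma g(w)\big[\lambda^{d+\gamma}F(y)-F(v)\big]\dd\omega\dd u\,\nu(\mathrm d\theta).
\end{equation}
For each $v$ and $\theta$, and any measurable $G\geq0$,
\begin{equation}\label{e:swap}
\lambda^{d+\gamma}\iint|u|^\gamma G(y,w)\dd\omega\dd u=\mu^{d+\gamma}\iint|v-y|^\gamma G(y,w)\dd\omega\dd y,
\end{equation}
where $w=v-\zeta^{-1}\circ(y-v)$ on the right. On both sides of \eqref{e:swap},
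\begin{equation}\label{e:energy}
m_i|v|^2\leq m_i|y|^2+m_j|w|^2 .
\end{equation}
\end{lemma}
\begin{proof}
The collision rule reads $y'-w=P^{-1}\circ(y-w)$. For fixed $w$ and $\theta$, Lemma \ref{l:cov} replaces the variable $y$ by $v=y'$ in the gain term of \eqref{e:weak}. This gives \eqref{e:strong} when $\nu$ is restricted to $\theta\geq\eps$. By \eqref{e:small} and $\int\omega\dd\omega=0$, the inner double integral is $O(\theta^2)$, so we may let $\eps\to0$. Formula \eqref{e:swap} is Lemma \ref{l:cov} with $z=y-v$.

Finally, $v$ is the outgoing velocity $y'$ of a collision with incoming velocities $(y,w)$. Such a collision conserves momentum, because $m_i\kappa_{ij}=m_j\kappa_{ji}$. It does not increase the relative speed, because $\kappa_{ij}+\kappa_{ji}\leq1$. Hence it does not increase the kinetic energy, and \eqref{e:energy} follows.
\end{proof}

As is well known, \eqref{e:upper} implies $\int f_k\log^+f_k\dd v\lesssim1$ for each $k$. Therefore
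\begin{equation}\label{e:ui}
\int_{\{f_k>\ell\}}f_k\dd v\lesssim\frac1{\log\ell},\qquad\ell\geq2 .
\end{equation}

We will use the following special case of the H\"older estimate of Imbert--Silvestre.

\begin{proposition}{\cite[Theorem 1.5]{ISharnack}}\label{p:IS}
Let $s\in(0,1)$, and let $\cK(t,x,h)\geq0$ be measurable and even in $h$, with
\begin{equation}\label{e:elliptic}
C_0^{-1}|\xi|^{2s}\leq\int_{\R^d}(1-\cos(\xi\cdot h))\cK(t,x,h)\dd h\leq C_0|\xi|^{2s}.
\end{equation}
Let $F$ be a smooth bounded function on $(-1,0]\times B_1\times\R^d$ that satisfies
\[
\partial_tF+v\cdot\nabla_xF=\mathrm{PV}\!\int(F(v+h)-F(v))\cK(t,x,h)\dd h+H\qquad\text{in }U=(-1,0]\times B_1\times B_1 .
\]
Then $\|F\|_{C^{\alpha_1}((-1/2,0]\times B_{1/2}\times B_{1/2})}\leq C(\sup|F|+\sup_U|H|)$, where $\alpha_1\in(0,1)$ and $C$ depend only on $d$, $s$, and $C_0$.
\end{proposition}

Let us check that the hypotheses of \cite{ISharnack} hold. The two cancellation conditions are trivial, since $\cK(t,x,v'-v)$ is symmetric in $(v,v')$. Coercivity in $\dot H^s$ follows from Plancherel's theorem. The upper bound $\int_{|h|>r}\cK\leq Cr^{-2s}$ follows by averaging \eqref{e:elliptic} over $|\xi|\leq1/r$. The last hypothesis is $\int_{B_r}(h\cdot e)_+^2\cK\geq cr^{2-2s}$ for $|e|=1$. Taking $\xi=Ae/r$ in \eqref{e:elliptic} gives
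\[
C_0^{-1}(A/r)^{2s}\leq(A/r)^2\int_{B_r}(h\cdot e)_+^2\cK\dd h+2Cr^{-2s},
\]
and it suffices to choose $A$ large.

\section{Breakthrough argument}\label{s:break}

In this section and the next, $\gamma_{ij}+2s_{ij}\geq0$ for all $i,j$. Let $\jb v_k=(1+m_k|v|^2)^{1/2}$ and $W_k(v)=\jb v_k^{-q}$. Theorem \ref{t:decay} rests on the following inequality.

\begin{proposition}\label{p:touch}
There is a universal $q_0$ such that, for each $q\geq q_0$, there are $\bar N_q,c_q>0$ with the following property. Let $f_1,\dots,f_I\geq0$ be Schwartz functions on $\R^d$ that satisfy \eqref{e:upper} and \eqref{e:lower}. Suppose that $N\geq\bar N_q$ and
\begin{equation}\label{e:touch}
f_k\leq NW_k\ \text{ on $\R^d$ for all }k,\qquad f_i(v)=NW_i(v)\ \text{ for some $i$ and $v$}.
\end{equation}
Then, with $K=f_i(v)$ and $Y=K\jb v^2$,
\[
\sum_jQ_{ij}(f_j,f_i)(v)\leq-c_qK\sum_jX_j,\qquad X_j:=\jb v^{\gamma_{ij}}(1+Y)^{2s_{ij}/d}.
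\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{t:decay}]
Let $N(t)\geq\bar N_q$ be smooth for $t>0$, and suppose that $f_k<N(t)W_k$ for all $k$ at small times. If this inequality ever fails, then by periodicity and rapid decay it fails at a first time $t>0$, for some $i$, $x$, and $v$. At that point \eqref{e:touch} holds, $\nabla_xf_i=0$, and $\partial_tf_i\geq KN'/N$. Proposition \ref{p:touch} gives
\begin{equation}\label{e:cross}
N'(t)/N(t)\leq-c_q\sum_jX_j .
\end{equation}
This is impossible for constant $N$, which proves the first estimate.

Now let $\gamma_*>0$ and $\delta=\gamma_*/(q-2)$. Enlarging $q_0$, we may assume $\delta\leq2s_{ij}/d$ for all $i,j$. Since $N\approx_qY\jb v^{q-2}$, we have $\sum_jX_j\gtrsim_qN^\delta$, so \eqref{e:cross} implies $N'\leq-c_q'N^{1+\delta}$. The function $N(t)=\bar N_q+At^{-1/\delta}$ violates this inequality as soon as $c_q'A^\delta>1/\delta$. It is an admissible barrier because it tends to infinity as $t\to0$.
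\end{proof}

\section{Estimating $Q_{ij}$ at a crossing point}\label{s:Q}

Assume \eqref{e:touch}, write $\Phi=NW_i$, and fix $j$. For a small number $\eta$, to be chosen in terms of $q$, the slow velocities of species $k$ are
\[
\Omega_k=\{z:\jb z_k\leq\eta\jb v_i\}.
\]
If $z\in\Omega_k$, then $|z|+1\lesssim\eta|v|$. Outside $\Omega_k$, the barrier and the energy bound give
\begin{equation}\label{e:fast}
f_k\leq\eta^{-q}K\ \text{ on }\Omega_k^c,\qquad\int_{\Omega_k^c}f_k\dd z\lesssim\eta^{-2}\jb v^{-2}.
\end{equation}
Let $\theta_*(u)=c_*\min(1,\jb v/|u|)$, where the universal constant $c_*\leq\pi/2$ is chosen so that $|y-v|\leq\jb v/2$ for $\theta\leq\theta_*$. By \eqref{e:small} and Taylor's formula,
\begin{equation}\label{e:taylor}
\Big|\int\big[\lambda^{d+\gamma}\Phi(y)-\Phi(v)\big]\dd\omega\Big|\lesssim_qK\theta^2\Big(1+\frac{|u|}{\jb v}\Big)^2\qquad\text{for }\theta\leq\theta_*(u).
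\end{equation}
Let $\Gamma=\{w\in\Omega_j\}\cup\{\theta\leq\theta_*(u)\}$, and abbreviate $\mathrm d\mathfrak m=|u|^\gamma f_j(w)\dd\omega\dd u\,\nu(\mathrm d\theta)$. In \eqref{e:strong}, we write $f_i=\Phi-(\Phi-f_i)$ on $\Gamma$ and discard the loss term on $\Gamma^c$. This gives
\[
Q_{ij}(f_j,f_i)(v)\leq\cG_1+\cG_2+\cE_1+\cE_2+\cE_3,
\]
where
\begin{gather*}
\cG_1=\int_{w\in\Omega_j}\big[\lambda^{d+\gamma}\Phi(y)-\Phi(v)\big]\dd\mathfrak m,\qquad
\cG_2=-\int_\Gamma\lambda^{d+\gamma}(\Phi-f_i)(y)\dd\mathfrak m,\\
\cE_1=\int_{w\notin\Omega_j,\ \theta\leq\theta_*}\big[\lambda^{d+\gamma}\Phi(y)-\Phi(v)\big]\dd\mathfrak m,\\
\cE_2=\int_{\Gamma^c,\ y\notin\Omega_i}\lambda^{d+\gamma}f_i(y)\dd\mathfrak m,\qquad
\cE_3=\int_{\Gamma^c,\ y\in\Omega_i}\lambda^{d+\gamma}f_i(y)\dd\mathfrak m .
\end{gather*}
The terms $\cG_1$ and $\cG_2$ are the good terms. The tail errors $\cE_1$ and $\cE_2$ become negligible as $N\to\infty$. The exchange error $\cE_3$ describes a slow particle of species $i$ that is accelerated by a fast particle of species $j$, and there we must track the dependence on $q$. Throughout, $q_0\geq d+2+\max_{i,j}|\gamma_{ij}|$.

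\subsection{Bounds on the good terms}

\begin{lemma}\label{l:G1}
There are $A_q>0$, with $A_q\to\infty$ as $q\to\infty$, such that if $\eta$ is small enough depending on $q$, then
\[
\cG_1\leq-A_qK\jb v^\gamma\int_{\Omega_j}f_j\dd w .
\]
\end{lemma}
\begin{proof}
For $w\in\Omega_j$, we have $|u|\approx\jb v$ and $|y|=\lambda|v|(1+O(\eta))$. Consider
\[
\phi(\theta)=\int\Big[\lambda^{d+\gamma}\frac{W_i(y)}{W_i(v)}-1\Big]\dd\omega .
\]
We claim that $|\phi(\theta)|\lesssim_q\theta^2$ on $(0,\pi)$. For $\theta\leq\theta_*\approx1$, this is \eqref{e:taylor}. For larger $\theta$, it follows from $\lambda^{d+\gamma}W_i(y)/W_i(v)\lesssim_q\lambda^{d+\gamma-q}\leq1$. For fixed $\theta$, $\phi(\theta)\to\lambda^{d+\gamma-q}-1$ as $\eta\to0$, uniformly in $v$ and $w\in\Omega_j$. By dominated convergence, for small $\eta$,
\[
\int_0^\pi\phi\dd\nu\leq-\frac12\int_0^\pi\big(1-\lambda^{d+\gamma-q}\big)\dd\nu .
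\]
The last integral tends to infinity with $q$, since $\lambda>1$ and $\nu$ has infinite mass.
\end{proof}

We now fix $\eta=\eta(q)\leq q^{-1/2}$, smaller than a suitable universal constant, so that Lemma \ref{l:G1} holds for all pairs.

\begin{lemma}\label{l:G2}
We have $\cG_2\leq0$. There is $Y_q\geq1$ such that, if $\int f_j\geq\rho_0/I$ and $Y\geq Y_q$, then
\[
-\cG_2\gtrsim K\jb v^\gamma Y^{2s/d}.
\]
\end{lemma}
\begin{proof}
The first claim is clear. By \eqref{e:upper} and \eqref{e:ui}, there are universal $\ell$, $R_0$, $r_0$ such that
\[
g=\min(f_j,\ell)\,\mathbf 1_{B_{R_0}\setminus B_{r_0}(v)}
\]
has mass at least $\rho_1:=\rho_0/(2I)$. On the support of $g$, we have $|u|\approx\jb v$. If $\theta\leq c/q$, with $c$ small and universal, it follows that $\theta\leq\theta_*(u)$, $\jb y\geq\jb v/2$, and $\Phi(y)\geq K/2$. Lemma \ref{l:cov} and the energy bound give
\[
\iint g(w)f_i(y)\dd\omega\dd u\leq\ell\,|\zeta|^{-d}\int_{\jb y\geq\jb v/2}f_i(y)\dd y\lesssim\theta^{-d}\jb v^{-2}.
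\]
This is at most $K\rho_1/4$ for $\theta\geq\theta_1:=CY^{-1/d}$. Choose $Y_q$ so that $2\theta_1\leq c/q$. Then
\[
\iint g(w)(\Phi-f_i)(y)\dd\omega\dd u\geq K\rho_1/4\qquad\text{for }\theta\in[\theta_1,2\theta_1].
\]
Since $\nu([\theta_1,2\theta_1])\approx Y^{2s/d}$, the lemma follows.
\end{proof}

\subsection{Bounds on the tail errors $\cE_1$ and $\cE_2$}

\begin{lemma}\label{l:tail}
If $q_0$ is large enough, then for every $q\geq q_0$ and $\eps>0$, we have $\cE_1+\cE_2\leq\eps KX_j$ whenever $N$ is large enough depending on $q$ and $\eps$.
\end{lemma}
\begin{proof}
Define
\[
\cT_k=\int_{\Omega_k^c}f_k(z)|v-z|^\gamma\Big(1+\frac{|v-z|}{\jb v}\Big)^{2s}\dd z .
\]
Integrating \eqref{e:taylor} over $\theta\leq\theta_*$ gives $\cE_1\lesssim_qK\cT_j$. In the part of $\cE_2$ where $\theta\leq\pi/2$, we use $f_i(y)\lesssim_qK$, $\lambda\approx1$, and $\nu((\theta_*,\pi))\lesssim\theta_*^{-2s}$, and we get the same bound. In the part where $\theta>\pi/2$, we use \eqref{e:swap}, $f_j(w)\lesssim_qK$, and $\mu\approx1$, and we get $K\cT_i$ instead. It remains to show that $\cT_k\leq\eps X_j$ for large $N$.

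If $\gamma<0$, let $\cT_k''$ be the part of $\cT_k$ where $|v-z|\leq\jb v/2$. If $\gamma\geq0$, let $\cT_k''=0$. Put $\cT_k'=\cT_k-\cT_k''$ and $p=\max(2,\gamma+2s)$. For $\Lambda\geq1$, we use the energy where $\jb z\leq\Lambda\jb v$, and the barrier elsewhere:
\[
\jb v^{-\gamma}\cT_k'\lesssim_q\int f_k(z)\frac{\jb z^p}{\jb v^p}\dd z\lesssim_q\Lambda^{p-2}\jb v^{-2}+K\jb v^d\Lambda^{d+p-q}.
\]
Choose $\Lambda^{q-d-2}=1+Y\jb v^d$, and take $q_0$ so large that $q>d+p$ and $(p-2)/(q-d-2)\leq s/d$. Then
\begin{equation}\label{e:T1}
\cT_k'\lesssim_q\jb v^{\gamma-2}(1+Y\jb v^d)^{s/d}\lesssim\jb v^{\gamma-1}(1+Y)^{s/d}.
\end{equation}

If $\gamma<0$, then $|\gamma|\leq2s<d$, and we have the elementary inequality
\begin{equation}\label{e:rearr}
\int\varphi(z)|v-z|^\gamma\dd z\lesssim\|\varphi\|_{L^\infty}^{|\gamma|/d}\|\varphi\|_{L^1}^{1-|\gamma|/d}.
\end{equation}
With \eqref{e:fast}, it gives $\cT_k''\lesssim_q\jb v^{-2}Y^{|\gamma|/d}\leq\jb v^{2s-2}X_j$. Together with \eqref{e:T1}, this proves the claim when $\jb v\geq V$, for some $V$ depending on $q$ and $\eps$.

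When $\jb v\leq V$, the quantity $Y\approx_qN\jb v^{2-q}$ tends to infinity with $N$, so $\cT_k'=o(X_j)$ by \eqref{e:T1}. In $\cT_k''$, we split $f_k$ at height $\ell$, and apply \eqref{e:rearr} and \eqref{e:ui} to the upper part:
\[
\cT_k''\leq C_{q,V}\big(\ell+Y^{|\gamma|/d}(\log\ell)^{-1+|\gamma|/d}\big).
\]
Since $|\gamma|\leq2s$, we conclude by choosing first $\ell$ and then $N$ large.
\end{proof}

\subsection{Bound on the exchange error $\cE_3$}

\begin{lemma}\label{l:exchange}
We have $\cE_3\leq C_0K\jb v^\gamma$, with $C_0$ universal. In particular, $C_0$ does not depend on $q$.
\end{lemma}
\begin{proof}
By \eqref{e:swap},
\[
\cE_3\leq\int_0^\pi\mu^{d+\gamma}\int_{\Omega_i}f_i(y)|v-y|^\gamma\int f_j(w)\dd\omega\dd y\,\nu(\mathrm d\theta).
\]
For $y\in\Omega_i$, we have $|v-y|\approx\jb v$, and we have two lower bounds for $w$. First, \eqref{e:energy} gives $\jb w_j^2\geq(1-\eta^2)\jb v_i^2$. Second, $|w|\geq\mu|v-y|-|y|\gtrsim\mu\jb v$. Let $q_1=d+\gamma+2\leq q$. Since $\eta^2\leq1/q$,
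\[
f_j(w)\leq K\Big(\frac{\jb v_i}{\jb w_j}\Big)^{q-q_1}\Big(\frac{\jb v_i}{\jb w_j}\Big)^{q_1}\lesssim K(1-1/q)^{-q/2}\mu^{-q_1}\leq2K\mu^{-q_1}.
\]
Hence $\cE_3\lesssim K\jb v^\gamma\int\mu^{-2}\dd\nu\lesssim K\jb v^\gamma$.
\end{proof}

\subsection{Completing the estimate}

\begin{proof}[Proof of Proposition \ref{p:touch}]
Let $\cG^j\leq0$ be the sum $\cG_1+\cG_2$ for the pair $(i,j)$. For large $N$, Lemmas \ref{l:tail} and \ref{l:exchange} give
\[
Q_{ij}(f_j,f_i)(v)\leq\cG^j+C_0K\jb v^{\gamma_{ij}}+\eps KX_j .
\]
By \eqref{e:lower}, for each $j$ there is $k=k(j)$ with $(\gamma_{ik},s_{ik})=(\gamma_{ij},s_{ij})$ and $\int f_k\geq\rho_0/I$. We claim that, for large $N$ and some $c>0$ depending on $q$,
\begin{equation}\label{e:claim}
-\cG^{k(j)}\geq2IC_0K\jb v^{\gamma_{ij}}\qquad\text{and}\qquad-\cG^{k(j)}\geq cKX_j .
\end{equation}
If $Y\geq Y_q$, this follows from Lemma \ref{l:G2}, after enlarging $Y_q$. If $Y<Y_q$, then $\jb v\to\infty$ as $N\to\infty$, so $\int_{\Omega_k}f_k\geq\rho_0/(2I)$ by \eqref{e:fast}. In this case \eqref{e:claim} follows from Lemma \ref{l:G1}, provided $q_0$ is so large that $A_q\rho_0\geq4I^2C_0$ for $q\geq q_0$.

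Since $\sum_j\cG^j\leq I^{-1}\sum_j\cG^{k(j)}$, we obtain
\[
\sum_jQ_{ij}(f_j,f_i)(v)\leq\Big(\eps-\frac c{2I}\Big)K\sum_jX_j .
\]
Taking $\eps=c/(4I)$ finishes the proof.
\end{proof}

\section{Freezing the collision operator}\label{s:freeze}

From now on, $f$ satisfies the hypotheses of Theorem \ref{t:smooth}. Implicit constants may depend on $\rho_0$, $(N_q)$, the parameters of the equation, and any H\"older exponents or other small parameters that have been fixed. The exponent $C$ in a weight $\jb v^C$ depends only on $d$, $\gamma_{ij}$, and $s_{ij}$. We set $s_i=\max_js_{ij}$ and $\bar q=d+4+\max_{i,j}|\gamma_{ij}|$.

\subsection{The singular part and the remainder}
For a fixed pair $(i,j)$, define the translation-invariant operators
\begin{align*}
\cA_uF(v)&=\int_0^{\pi/2}\!\!\int\big[F(v+\zeta\circ u)-F(v)\big]\dd\omega\,\nu(\mathrm d\theta),\\
\cA_u^0F(v)&=\int_0^{\infty}\!\!\int\big[F(v+\kappa\theta|u|\omega)-F(v)\big]\dd\omega\,\nu^0(\mathrm d\theta),
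\end{align*}
where $\nu^0=\nu$ on $(0,\pi/2)$ and $\nu^0=\theta^{-1-2s}\dd\theta$ on $[\pi/2,\infty)$. We split $Q_{ij}=L_{ij}+R_{ij}$, where
\[
L_{ij}(g,F)(v)=\int g(w)|v-w|^\gamma\cA_{v-w}F(v)\dd w .
\]
The remainder has order zero. Indeed, using \eqref{e:small} for $\theta\leq\pi/2$ and \eqref{e:swap} for $\theta>\pi/2$,
\begin{equation}\label{e:R}
|R_{ij}(g,F)(v)|\lesssim\|F\|_{L^\infty}(|g|*|\cdot|^\gamma)(v)+\|g\|_{L^\infty}(|F|*|\cdot|^\gamma)(v)\lesssim\jb v^{\bar q}\|g\|_{\bar q}\|F\|_{\bar q}.
\end{equation}

\begin{lemma}\label{l:A}
Let $a\in(2s,2)\setminus\{1\}$ and $a'\in(s,1)$. Then
\begin{align}
\|\cA_uF-\cA_{u'}F\|_{L^\infty}&\lesssim(\jb u+\jb{u'})|u-u'|^{\min(a,1)}\|F\|_{C^a},\label{e:A1}\\
\|\cA_uF-\cA_u^0F\|_{L^\infty}&\lesssim\jb u\|F\|_{C^{a'}}.\label{e:A2}
\end{align}
In particular, taking $u'=0$, we have $\|\cA_uF\|_{L^\infty}\lesssim\jb u^2\|F\|_{C^a}$.
\end{lemma}
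\begin{proof}
By the symmetry $\omega\mapsto-\omega$, the integrand of $\cA_uF$ can be replaced by
\[
S(c,k)=\tfrac12\big[F(v+c+k)+F(v+c-k)\big]-F(v),\qquad c=(\re\zeta)u,\quad k=(\im\zeta)|u|\omega .
\]
Let $O$ be a rotation that takes $u/|u|$ to $u'/|u'|$, with $\|O-\mathrm{Id}\|\leq|u/|u|-u'/|u'||$. (If $u'=0$, take $O=\mathrm{Id}$.) We use $O\omega$ as the variable in $\cA_{u'}$. Since $||u'|O\omega-|u|\omega|\leq3|u-u'|$, the corresponding vectors satisfy $|c-c'|\lesssim\theta^2|u-u'|$ and $|k-k'|\lesssim\theta|u-u'|$.

If $a<1$, this gives $|S(c,k)-S(c',k')|\lesssim\theta^a|u-u'|^a\|F\|_{C^a}$. If $a>1$, we use $|\nabla_cS|\lesssim\|F\|_{C^a}$ and $|\nabla_kS|\lesssim|k|^{a-1}\|F\|_{C^a}$, and we get the bound $\theta^a(\jb u+\jb{u'})|u-u'|\|F\|_{C^a}$. Since $\theta^a$ is $\nu$-integrable, \eqref{e:A1} follows.

For \eqref{e:A2}, note that $|\zeta\circ u+\kappa\theta|u|\omega|\lesssim\theta^2|u|$ and that $\theta^{2a'}$ is $\nu$-integrable. The angles $\theta>\pi/2$ contribute $O(\|F\|_{L^\infty})$.
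\end{proof}

Combining Lemma \ref{l:A} and \eqref{e:R}, we have, for $a\in(2s_i,2)\setminus\{1\}$,
\begin{equation}\label{e:bilinear}
|Q_{ij}(g,F)(v)|\lesssim\jb v^{\bar q}\|g\|_{\bar q}\big(\|F\|_{C^a}+\|F\|_{\bar q}\big).
\end{equation}

\subsection{The frozen operators}
Fix $i$, and let $s=s_i$. Define $\cL F=\sum_jL_{ij}(f_j,F)$ and
\[
\cL_{t,x,v_0}F(v)=\sum_j\int f_j(t,x,w)|v_0-w|^{\gamma_{ij}}\cA^{ij}_{v_0-w}F(v)\dd w,
\]
so that $\cL F(t,x,v)=\cL_{t,x,v}F(t,x,\cdot)(v)$. Let $\cL^0_{t,x,v_0}$ be given by the same formula, with $\cA^0$ in place of $\cA$ and with the sum restricted to those $j$ for which $s_{ij}=s$. Fix a positive number $\beta_0<\min_{i,j}\min(s_{ij},d+\gamma_{ij})$.

\begin{lemma}\label{l:freeze}
For $a\in(2s,2)\setminus\{1\}$ and $0<\alpha\leq\beta_0$,
\begin{equation}\label{e:F1}
\|(\cL_{t,x,v}-\cL_{t,x_0,v_0})F\|_{L^\infty}\lesssim(\jb v+\jb{v_0})^C\Big(|v-v_0|^\alpha+\max_j\|f_j(t,x,\cdot)-f_j(t,x_0,\cdot)\|_{\bar q}\Big)\|F\|_{C^a}.
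\end{equation}
There is $a_i'\in(0,2s)$, depending only on the exponents $s_{ij}$, such that
\begin{equation}\label{e:F2}
\|(\cL_{t,x,v_0}-\cL^0_{t,x,v_0})F\|_{L^\infty}\lesssim\jb{v_0}^C\|F\|_{C^{a_i'}} .
\end{equation}
\end{lemma}
\begin{proof}
For \eqref{e:F1}, we change the density, the operator $\cA$, and the weight one at a time. The first two changes are handled by Lemma \ref{l:A}. For the weight, we may assume $|v-v_0|\leq1$. The region $|w-v_0|\leq2|v-v_0|$ contributes $O(|v-v_0|^{\min(1,d+\gamma_{ij})})$. Outside this region,
\[
\big||v-w|^{\gamma_{ij}}-|v_0-w|^{\gamma_{ij}}\big|\lesssim|v-v_0|^{\beta_0}|v_0-w|^{\gamma_{ij}-\beta_0},
\]
which is locally integrable in $w$.

For \eqref{e:F2}, take $a_i'\in(s,2s)\setminus\{1\}$ larger than $2s_{ij}$ for every $j$ with $s_{ij}<s$. Apply \eqref{e:A2} to the terms with $s_{ij}=s$, and the last statement of Lemma \ref{l:A} to the others.
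\end{proof}

Let $\psi$ and $\psi^0$ be the symbols of $-\cL_{t,x,v_0}$ and $-\cL^0_{t,x,v_0}$. Let $\bar\gamma=\max\{\gamma_{ij}:s_{ij}=s\}$, and let $\mathsf T$ be the linear map that fixes $v_0^\perp$ and sends $v_0$ to $v_0/\jb{v_0}$.

\begin{lemma}\label{l:symbol}
The operator $\cL^0_{t,x,v_0}$ has a nonnegative even kernel. Uniformly in $(t,x,v_0)$,
\[
\psi^0(\xi)\approx\jb{v_0}^{\bar\gamma+2s}|\mathsf T\xi|^{2s},\qquad\re\psi(\xi)\geq c\jb{v_0}^{-C}|\xi|^{2s}-C'\jb{v_0}^C .
\]
\end{lemma}
\begin{proof}
The jump measure of $\cL^0$ is even, and it is absolutely continuous by Lemma \ref{l:cov}. Since $\nu^0\approx\theta^{-1-2s}\dd\theta$, the symbol of $-\cA_u^0$ is comparable to $|u\wedge\xi|^{2s}$. Hence $\psi^0$ is comparable to a homogeneous function of degree $2s$, and we may assume $|\xi|=1$. Let $\mathfrak l$ be the line $v_0+\R\xi$. Then $|(v_0-w)\wedge\xi|=\operatorname{dist}(w,\mathfrak l)$, so
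\[
\psi^0(\xi)\approx\sum_{j:\,s_{ij}=s}\int f_j(w)|v_0-w|^{\gamma_{ij}}\operatorname{dist}(w,\mathfrak l)^{2s}\dd w .
\]
Moreover, $1+\operatorname{dist}(0,\mathfrak l)\approx\jb{v_0}|\mathsf T\xi|$. The upper bound now follows from the decay of $f_j$.

For the lower bound, \eqref{e:lower} provides $k$ with $(\gamma_{ik},s_{ik})=(\bar\gamma,s)$ and $\int f_k\geq\rho_0/I$. Since $f_k\lesssim\jb w^{-\bar q}$, there are fixed $R_0,r_0>0$ such that at least half of this mass lies in $\{|w|\leq R_0,\ \operatorname{dist}(w,\mathfrak l)\geq r_0\}$. On that set, $|v_0-w|\approx\jb{v_0}$ and $\operatorname{dist}(w,\mathfrak l)\gtrsim1+\operatorname{dist}(0,\mathfrak l)$.

Finally, \eqref{e:F2} with $F=e^{\ii\xi\cdot v}$ gives $|\psi-\psi^0|\lesssim\jb{v_0}^C\jb\xi^{a_i'}$, and the last claim follows from Young's inequality.
\end{proof}

\section{H\"older and Schauder-type estimates}\label{s:linear}

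For $F=F(x,v)$ and $h\in\R^{2d}$, let $F_h=F(\cdot+h)$. For $\alpha\in(0,1)$ and $q\in\R$, define
\[
[F]_{\alpha,q}=\|F\|_q+\sup_{0<|h|\leq1}|h|^{-\alpha}\|F_h-F\|_q .
\]
Each species also has its own dyadic decomposition. Let $(\chi,\xi)$ be dual to $(x,v)$, and let $\varphi\in C_c^\infty(\R^{2d})$ be even and equal to $1$ on the unit ball. Let $S_n$ be the Fourier multiplier $\varphi(2^{-(1+2s_i)n}\chi,2^{-n}\xi)$, and put $\Delta_0=S_0$ and $\Delta_n=S_n-S_{n-1}$. We only use values $\eps\in(0,1)$ for which $a_i:=2s_i+\eps$ lies in $(0,2)\setminus\{1\}$ for all $i$. Set
\[
\bn F_{i,\eps}=\sup_{n\geq0}2^{a_in}\|\Delta_nF\|_{L^\infty},\qquad\ell_i=\frac{a_i}{1+2s_i},\qquad\alpha_*=\min_i\frac{2s_i}{1+2s_i}.
\]
This norm is finite when $F$ has bounded derivatives up to order two. By Bernstein's inequalities,
\begin{equation}\label{e:besov}
\sup_x\|F(x,\cdot)\|_{C^{a_i}}+[F]_{\alpha_*,0}\lesssim\bn F_{i,\eps}.
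\end{equation}

\subsection{The H\"older estimate}
The gain $\beta$ in the next statement is what allows us to close the argument.

\begin{proposition}\label{p:holder}
There are $\alpha_0,\beta,\eps_0\in(0,1)$ with the following property. Let $\eps\leq\eps_0$, $\Xi\geq1$, and $\Xi^{-\beta}\leq t_0\leq\tau$. If $\bn{f_i(t)}_{i,\eps}\leq\Xi^{\ell_i}$ for $t\in[t_0-\Xi^{-\beta},t_0]$, then
\[
[f_i(t_0)]_{\alpha,\bar q}\lesssim\Xi^{(1-\beta)\alpha}\qquad\text{for every }\alpha\in(0,\alpha_0].
\]
\end{proposition}
\begin{proof}
Let $s=s_i$, $\Lambda=\Xi^{1/(1+2s)}$, and $r=\Lambda^{\beta-1}$. If $\beta\leq s/3$, then $r^{2s}\leq\Xi^{-\beta}$. By \eqref{e:besov} and interpolation with the $L^\infty$ bound, the $C^{a_i}$ and $C^{a_i'}$ norms of $f_i$ in $v$ are $O(\Lambda^{a_i})$ and $O(\Lambda^{a_i'})$. Fix $(x_0,v_0)$. By Lemma \ref{l:freeze} and \eqref{e:R}, for $|v-v_0|\leq r$ and $t\in[t_0-r^{2s},t_0]$,
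\[
\partial_tf_i+v\cdot\nabla_xf_i=\cL^0_{t,x,v_0}f_i+H,\qquad|H|\lesssim\jb{v_0}^C\big(r^{\beta_0}\Lambda^{2s+\eps}+\Lambda^{a_i'}\big).
\]
Choose $\beta$ and $\eps_0$ so small that $2\beta+\eps_0\leq\beta_0(1-\beta)$ and $2\beta\leq2s_i-a_i'$ for all $i$. Then
\[
r^{2s}|H|\lesssim\jb{v_0}^C .
\]

Let $\varrho=r\jb{v_0}^{-C_1}$ and $\sigma=\varrho^{2s}\jb{v_0}^{-\bar\gamma-2s}$, where the fixed exponent $C_1\geq0$ is so large that $\sigma\leq r^{2s}$. Define
\[
F(t,x,v)=f_i\big(t_0+\sigma t,\ x_0+\sigma tv_0+\sigma\varrho\mathsf Tx,\ v_0+\varrho\mathsf Tv\big).
\]
In $(-1,0]\times B_1\times B_1$, this function solves an equation of the type in Proposition \ref{p:IS}. The source is $\sigma H$, and the symbol is $\sigma\psi^0((\varrho\mathsf T)^{-1}\xi)$, which is comparable to $|\xi|^{2s}$ by Lemma \ref{l:symbol}. The constant in \eqref{e:elliptic} does not depend on $v_0$, $\Xi$, or $\eps$, so neither does the exponent $\alpha_1$. We conclude that
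\[
|F(0,x,v)-F(0,0,0)|\lesssim\jb{v_0}^C(|x|+|v|)^{\alpha_1}.
\]
This holds for all $x$ and $v$, since $F$ is bounded. Because $r^{-1-2s}=\Xi^{1-\beta}$, undoing the change of variables gives
\[
|(f_i)_h-f_i|(t_0,x_0,v_0)\lesssim\jb{v_0}^C\big(\Xi^{1-\beta}|h|\big)^{\alpha_1}.
\]
For $|h|\leq1$, the left side is also $O(\jb{v_0}^{-q})$ for every $q$. Interpolating between these bounds proves the claim for $\alpha\leq\alpha_1/2$. We take $\alpha_0$ to be the minimum of $\alpha_1/2$ over the species.
\end{proof}

\subsection{The estimate on a dyadic block}

\begin{proposition}\label{p:block}
Fix $i$, and let $s=s_i$, $a\in(2s,2)\setminus\{1\}$, $0<\alpha\leq\beta_0$, and $0<\delta\leq s$. There is $q$, depending on $\delta$, such that the following holds. Let $n\geq1$ and $\sigma=2^{-(2s-\delta)n}\leq t_0$. Let $F$ be smooth, with rapidly decaying derivatives, and suppose that on $[t_0-\sigma,t_0]$,
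\begin{gather*}
\partial_tF+v\cdot\nabla_xF=\cL F+H,\\
\max_j[f_j]_{\alpha,\bar q}\leq M,\qquad\sup_x\|F\|_{C^a}\leq U,\qquad[H]_{\alpha,-\bar q}\leq B,\qquad\|F\|_q\leq U_0 .
\end{gather*}
Then
\[
\|\Delta_nF(t_0)\|_{L^\infty}\lesssim2^{(3\delta-2s)n}\Big[\big(M2^{-(1+2s)\alpha n}+2^{-\alpha n}\big)U+2^{-\alpha n}B\Big]+2^{-3n}U_0 .
\]
\end{proposition}
\begin{proof}
Fix $(x_0,v_0)$, and write
\[
\Delta_nF(t_0,x_0,v_0)=\iint k_n(x',v')F(t_0,x_0+x',v_0+v')\dd x'\dd v' .
\]
Here $k_n$ is the $L^1$-normalized dilate, to scales $|x'|\sim2^{-(1+2s)n}$ and $|v'|\sim2^{-n}$, of a fixed Schwartz function with mean zero. In particular, this expression is $O(\jb{v_0}^{-q}U_0)$. Given $\delta'>0$, this settles the case $\jb{v_0}\geq2^{\delta'n}$, provided $q\geq3/\delta'$. We may therefore assume $\jb{v_0}<2^{\delta'n}$, with $\delta'$ so small that each factor $\jb{v_0}^C$ below is at most $2^{\delta n/2}$. We also take $q>d$.

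\emph{Step 1: Duhamel's formula.} For $r\in[0,\sigma]$, let $x_r=x_0-rv_0$ and $\cL_r=\cL_{t_0-r,x_r,v_0}$, with symbol $-\psi_r$. This is a L\'evy operator. Its jumps are $\zeta\circ u$, with intensity
\[
f_j(t_0-r,x_r,v_0-u)|u|^{\gamma_{ij}}\dd\omega\dd u\,\nu(\mathrm d\theta),\qquad\theta\leq\pi/2,\quad j=1,\dots,I .
\]
The average of a jump over $\omega$ is $(\re\zeta)u=O(\theta^2|u|)$. Let $J_r$ be the process with independent increments generated by $\cL_r$, with $J_0=0$. Put
\[
V_r=v_0+v'+J_r,\qquad X_r=x_0+x'-\int_0^rV_{r'}\dd r' .
\]
Dynkin's formula gives
\begin{equation}\label{e:dynkin}
F(t_0,x_0+x',v_0+v')=\E F(t_0-\sigma,X_\sigma,V_\sigma)+\int_0^\sigma\E\big[(\cL-\cL_r)F+H\big](t_0-r,X_r,V_r)\dd r .
\end{equation}
We integrate this identity against $k_n$.

\emph{Step 2: The first term.} Expand $F(t_0-\sigma)$ in a Fourier series in $x$ and a Fourier integral in $v$. The coefficients are $O(U_0)$. With $\xi'=\xi-\sigma\chi$, the phase is
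\[
\chi\cdot X_\sigma+\xi\cdot V_\sigma=\chi\cdot x_\sigma+\xi\cdot v_0+\chi\cdot x'+\xi'\cdot v'+\int_0^\sigma(\xi'+r\chi)\cdot\mathrm dJ_r .
\]
Integration against $k_n$ restricts $(\chi,\xi')$ to the support of the multiplier of $\Delta_n$, a set of measure $O(2^{4dn})$. The expectation contributes a factor of modulus $\exp(-\int_0^\sigma\re\psi_r(\xi'+r\chi)\dd r)$. On this support, $|\xi'|+\sigma|\chi|\gtrsim2^n$, so
\[
\int_0^\sigma|\xi'+r\chi|^{2s}\dd r\gtrsim\sigma(|\xi'|+\sigma|\chi|)^{2s}\gtrsim2^{\delta n}.
\]
By Lemma \ref{l:symbol}, and since $\sigma2^{\delta n/2}\leq1$, the first term contributes at most a constant times $2^{4dn}\exp(-c2^{\delta n/2})U_0\lesssim2^{-3n}U_0$.

\emph{Step 3: The size of $J$.} The drift of $J$, and each moment of order at least two of its jump measure, is bounded by a power of $\jb{v_0}$. Hence the same is true of the cumulants and the moments of $J_r$. Let $J^*=\sup_{r\leq\sigma}|J_r|$. We claim that
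\begin{equation}\label{e:Jtail}
\mathbb P(J^*>\varrho)\lesssim\jb{v_0}^C\sigma\varrho^{-2s}\qquad\text{for all }\varrho>0 .
\end{equation}
For $\varrho\leq1$, the right side bounds the probability that a jump with $\theta>\varrho$ occurs. The jumps with $\theta\leq\varrho$ produce a drift and a martingale, and both the total drift and the variance are $O(\jb{v_0}^C\sigma\varrho^{2-2s})$. Doob's inequality then gives \eqref{e:Jtail} whenever its right side is at most one, which is the only case that needs proof. For $\varrho>1$, we use $\E(J^*)^2\lesssim\jb{v_0}^C\sigma$. Since $\alpha<s$, \eqref{e:Jtail} implies
\begin{equation}\label{e:Jmom}
\E(J^*)^{2\alpha}\lesssim\jb{v_0}^C\sigma^{\alpha/s}.
\end{equation}

\emph{Step 4: The second term.} Because $k_n$ has mean zero, we may subtract $H(t_0-r,x_r,v_0)$ from the integrand in \eqref{e:dynkin}. By \eqref{e:F1}, what remains is bounded by a constant times
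\[
(\jb{V_r}+\jb{v_0})^C\big[(MU+B)|X_r-x_r|^\alpha+(U+B)|V_r-v_0|^\alpha\big].
\]
We have $|V_r-v_0|\leq|v'|+J^*$ and $|X_r-x_r|\leq|x'|+\sigma(|v'|+J^*)$. Take the expectation, using Cauchy--Schwarz and \eqref{e:Jmom}, and integrate against $|k_n|$. The result is at most a constant times
\[
2^{\delta n/2}\big[(MU+B)\sigma^{\alpha(1+2s)/(2s)}+(U+B)\sigma^{\alpha/(2s)}\big],
\]
where we used $2^{-n}\leq\sigma^{1/(2s)}$. Integration in $r$ multiplies this by $\sigma$. Since $\sigma^{1/(2s)}=2^{-n+\delta n/(2s)}$ and $\alpha(1+2s)/(2s)\leq3/2$, the proposition follows.
\end{proof}

\section{Bounds on derivatives and conclusion of the proof}\label{s:proof}

The initial time is handled by the following observation.

\begin{lemma}\label{l:absorb}
Let $Z:(0,\tau]\to[1,\infty)$ be bounded, and let $Z^*(t)=\sup_{[t/4,t]}Z$. Suppose that $Z(t)\leq CZ^*(t)^{1-c}$ whenever $Z^*(t)\geq Ct^{-p}$, where $c\in(0,1)$ and $p>0$. Then $Z(t)\leq C't^{-p}$, where $C'$ depends only on $C$, $c$, and $p$.
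\end{lemma}
\begin{proof}
For all $t$, we have $Z(t)\leq CZ^*(t)^{1-c}+Ct^{-p}$. Since $\tau\leq1$, the finite number $A=\sup_tt^pZ(t)$ satisfies $A\leq C4^pA^{1-c}+C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:smooth}]
\emph{Step 1: The first H\"older bound.} Take $\alpha_0$, $\beta$, $\eps_0$ from Proposition \ref{p:holder}, and let $\alpha=\min(\alpha_0,\beta_0,\alpha_*)$. Then choose $\eps\leq\eps_0$ and $\delta>0$ with $\eps+3\delta\leq\alpha\beta/4$. Define
\[
Z(t)=1+\max_i\bn{f_i(t)}_{i,\eps}^{1/\ell_i}.
\]
Fix $t_0$, and let $\Xi=Z^*(t_0)$. In view of Lemma \ref{l:absorb}, we may assume $\Xi\geq Ct_0^{-p}$, with $C$ and $p$ large. Then Proposition \ref{p:holder} applies at every time in $[t_0/2,t_0]$. On this interval,
\[
\max_j[f_j]_{\alpha,\bar q}\leq M\approx\Xi^{(1-\beta)\alpha}.
\]

Fix $i$, and write $s=s_i$, $a=a_i$, and $\Lambda=\Xi^{1/(1+2s)}$. The function $F=f_i$ solves the equation in Proposition \ref{p:block} with $H=\sum_jR_{ij}(f_j,f_i)$. Since $R_{ij}$ is bilinear and commutes with translations, \eqref{e:R} allows us to take $B\lesssim M\lesssim\Lambda^a$. We can also take $U\lesssim\Lambda^a$ and $U_0\lesssim1$.

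If $2^n\leq\Lambda^{1-\beta/2}$, the $L^\infty$ bound gives
\[
2^{an}\|\Delta_nf_i(t_0)\|_{L^\infty}\lesssim\Lambda^{a(1-\beta/2)}.
\]
If $2^n>\Lambda^{1-\beta/2}$, then $\sigma\leq2^{-sn}\leq\Xi^{-s/6}\leq t_0/2$, so Proposition \ref{p:block} applies. Since $1-\beta\leq(1-\beta/2)^2$,
\[
M2^{-(1+2s)\alpha n}\approx\big(\Lambda^{1-\beta}2^{-n}\big)^{(1+2s)\alpha}\leq2^{-\alpha\beta n/2}.
\]
Therefore
\[
2^{an}\|\Delta_nf_i(t_0)\|_{L^\infty}\lesssim2^{(\eps+3\delta-\alpha\beta/2)n}\Lambda^a+1\lesssim\Lambda^{a-\alpha\beta/8}.
\]
The two cases together give $Z(t_0)\lesssim\Xi^{1-c}$ for some $c>0$. By Lemma \ref{l:absorb}, $Z(t)\lesssim t^{-p}$.

\emph{Step 2: An interpolation inequality.} Let $D$ be a derivative in $(x,v)$ of order $|D|\geq0$. Mollifying in $(x,v)$ at scale $\varrho\leq1$ and using \eqref{e:besov}, we get, for any $q'$,
\[
|Df_j(x,v)|\lesssim\varrho^{\alpha_*}\bn{Df_j}_{j,\eps}+\varrho^{-|D|}N_{q'}\jb v^{-q'} .
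\]
We optimize in $\varrho$ and take $q'$ large, and then interpolate once more with \eqref{e:besov}. For every $q$, this gives
\begin{equation}\label{e:interp}
\|Df_j\|_q\lesssim\big(1+\bn{Df_j}_{j,\eps}\big)^{1-c_D},\qquad[Df_j]_{\alpha_*/2,q}\lesssim1+\bn{Df_j}_{j,\eps},
\end{equation}
where $c_D=\alpha_*/(|D|+\alpha_*)$.

\emph{Step 3: Derivatives in $x$ and $v$.} We order the derivatives $D$ by total order, and those of equal order by the number of $v$-derivatives. We prove by induction that for each $D$ there is $\eps>0$ such that $\bn{Df_i(t)}_{i,\eps}$ is bounded for all $i$, on any interval $[\tau_1,\tau]$ with $\tau_1>0$. Step 1 is the case $D=\mathrm{Id}$. After moving the initial time forward, we may assume that the bounds for all earlier derivatives hold on the whole interval, with a common exponent $\eps_1$.

Since $Q_{ij}$ commutes with translations, $F=Df_i$ solves $\partial_tF+v\cdot\nabla_xF=\cL F+H$, where
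\[
H=\sum_jR_{ij}(f_j,Df_i)+\sum_j\sum_{D'D''=D,\ D''\neq D}c_{D',D''}\,Q_{ij}(D'f_j,D''f_i)-[D,v\cdot\nabla_x]f_i .
\]
The commutator is a combination of earlier derivatives of $f_i$, and $G=D''f_i$ is also an earlier derivative. Fix $\tilde a\in(2s_i,2s_i+\eps_1)\setminus\{1\}$. By \eqref{e:besov}, \eqref{e:interp}, and interpolation of H\"older norms, there is $\alpha\in(0,\min(\beta_0,\alpha_*/2)]$ such that
\[
\sup_x\|G_h-G\|_{C^{\tilde a}}+\|G_h-G\|_{\bar q}\lesssim|h|^\alpha\qquad\text{for }|h|\leq1 .
\]
From \eqref{e:bilinear} and the identity
\[
Q_{ij}(g,G)_h-Q_{ij}(g,G)=Q_{ij}(g_h-g,G_h)+Q_{ij}(g,G_h-G),
\]
we get $[Q_{ij}(g,G)]_{\alpha,-\bar q}\lesssim[g]_{\alpha,\bar q}$.

The exponent $\alpha$ depends only on the earlier stages of the induction. We can now choose $\eps$ and $\delta$ with $\eps+3\delta\leq\alpha/2$, and define $Z(t)=1+\max_i\bn{Df_i(t)}_{i,\eps}$. By \eqref{e:R} and \eqref{e:interp}, we have $[H(t)]_{\alpha,-\bar q}\lesssim Z(t)$.

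As before, let $\Xi=Z^*(t_0)\geq Ct_0^{-p}$, with $C$ and $p$ large. If $2^n\leq\Xi^{c_D/4}$, then \eqref{e:interp} gives
\[
2^{a_in}\|\Delta_nF(t_0)\|_{L^\infty}\lesssim\Xi^{1-c_D/2}.
\]
Otherwise $\sigma\leq t_0/2$, and Proposition \ref{p:block} applies with $M\lesssim1$ and $U,B,U_0\lesssim\Xi$. It gives
\[
2^{a_in}\|\Delta_nF(t_0)\|_{L^\infty}\lesssim2^{-\alpha n/2}\Xi\leq\Xi^{1-\alpha c_D/8}.
\]
Lemma \ref{l:absorb} completes the induction. By \eqref{e:interp}, $\|Df_i(\tau)\|_q\lesssim1$ for every $q$ and every derivative $D$ in $(x,v)$.

\emph{Step 4: Derivatives in $t$.} These are determined recursively by \eqref{e:system}, so it is enough to know that $Q_{ij}$ is a continuous bilinear map on the Schwartz space. By Leibniz's rule, only the decay of $Q_{ij}(g,F)$ needs to be checked.

For $\theta\leq\pi/2$, we have $\re P\geq1-\kappa$. Hence each point $z$ of the segment from $v$ to $y$ satisfies $|z-w|\geq(1-\kappa)|u|$, and so $\jb v\lesssim\jb w\jb z$. Taylor's formula in \eqref{e:strong} then gives rapid decay. For $\theta>\pi/2$, the gain term decays rapidly by \eqref{e:swap} and \eqref{e:energy}, and the loss term contains the factor $F(v)$.
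\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume $\tau\leq1$. Theorem \ref{t:decay} bounds every norm $\|f_i(t)\|_q$ on $[\tau/2,T)$, with the dependence stated in Theorem \ref{t:main}. For each $t\in[\tau,T)$, we apply Theorem \ref{t:smooth} on the interval $[t-\tau/2,t]$.
\end{proof}

\end{document}
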